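\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\reu}{\mathbb{R}^{1+n}_+}
\newcommand{\ree}{\mathbb{R}^{1+n}}
\newcommand{\bx}{{\bf x}}
\newcommand{\pd}{\partial}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\tN}{\widetilde N_*}
\newcommand{\eps}{\varepsilon}
\newcommand{\conj}[1]{\overline{#1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
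\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Vertical images and solvability]{Vertical images, maximal estimates and extrapolation of solvability for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the \textit{a priori} non-tangential maximal estimate of Auscher and Mourgoglou for $t$-independent elliptic systems on the upper half-space, and of their extrapolation theorems for the Regularity and Neumann problems. The \textit{a priori} estimate is obtained from a pointwise inequality. The main tool is a method of images in which reflections are replaced by vertical translations. The proofs use no estimates of Kato type, layer potentials, fundamental solutions, atoms or interpolation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dahlberg and Kenig \cite{DaK} showed, for the Laplacian on a Lipschitz domain, that $L^2$ solvability of the Neumann and Regularity problems propagates down to the Hardy space $H^1$. Kenig and Pipher \cite{KP} developed this for real symmetric equations with measurable coefficients. For complex systems $\divv A\nabla u=0$ on $\reu$, with coefficients independent of the vertical variable $t$ and subject to De Giorgi conditions, the corresponding theory is due to Auscher and Mourgoglou \cite{AM}.

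Our purpose is to simplify the proofs of its central results. The first one, \cite[Theorem 9.1]{AM}, is the \textit{a priori} inequality
\begin{equation}\label{eq:apriori}
\|\tN(\nabla u)\|_p\lesssim \|\pd_{\nu_A}u|_{t=0}\|_{H^p}+\|\nabla_xu|_{t=0}\|_{H^p}
\end{equation}
for $\frac n{n+\mu}<p\le2$, where $\mu$ is the De Giorgi exponent and $H^p=L^p$ if $p>1$. The second one, \cite[Theorems 10.1 and 10.6]{AM}, says that if either the Regularity or the Neumann problem is solvable in $L^r$ for some $1<r\le2$, then the same problem is solvable in $H^p$ for $\frac n{n+\mu}<p<r$.

In \cite{AM}, the solution is written as the difference of a single and a double layer potential, and the two are estimated separately. Their $L^2$ bounds come, through \cite{AA,R}, from the quadratic estimates of \cite{AKMc}, which contain the solution of the Kato problem. Other exponents are reached with fundamental solutions, atoms and interpolation; see also \cite{HKMP,HMM}. Extrapolation then requires \eqref{eq:apriori}, duality principles for Rellich inequalities, a layer representation for the adjoint system, and molecules. Auscher and Stahlhut \cite{AS} gave another proof of estimates of the form \eqref{eq:apriori}, in a more general setting. It goes through Hardy spaces adapted to first order operators and also rests on \cite{AKMc}.

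We observe that this depth is not needed when the two boundary terms are kept together. If $F_0$ denotes the pair of boundary data in \eqref{eq:apriori} and $F_0^*$ is its smooth maximal function, we prove that
\begin{equation}\label{eq:pointwise}
\tN(\nabla u)\lesssim \big(M\big((F_0^*)^q\big)\big)^{1/q}\quad\text{everywhere on }\R^n,\qquad q=\frac n{n+\mu},
\end{equation}
where $M$ is the Hardy--Littlewood operator. This gives \eqref{eq:apriori} at once, for all $q<p\le\infty$. The reason is that Green's formula on $\reu$ does not see sources placed in the lower half-space. We put there a few vertical translates of a given source, arranged as a finite difference of high order. The resulting potential decays like a high negative power of the distance, by Caccioppoli's inequality alone, and no singular integral is left. The model is the passage from the Cauchy kernel to the Poisson kernel by subtraction of an image pole.

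The same construction turns a local solution into a global one, with an error that is under control at the boundary. Hence solvability can be localized. Extrapolation then follows from one distribution inequality, which covers both problems and all exponents, and does not use \eqref{eq:apriori}.

Several ingredients are borrowed. That $t$-derivatives improve decay, and give control on horizontal slices, is used throughout \cite{AAAHK}. Reflection across the boundary and the scheme of localization plus decay go back to \cite{DaK,KP}; for recent versions for real equations, see \cite{GMT}, and \cite{FL}, where the Neumann problem is localized assuming also that the adjoint Dirichlet problem is solvable. Replacing boundary data by extensions with maximal function control is in the spirit of the Varopoulos extensions of \cite{MZ}, and inhomogeneous equations enter the extrapolation arguments of \cite{B}. Lemma \ref{lem:carleson} is the Carleson--Duren inequality \cite{Du,AlM}. The use of a sawtooth region to get a distribution inequality is modelled on Fefferman and Stein \cite{FS}. We have not found \eqref{eq:pointwise}, or the two uses of images just described, in the literature.

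We take for granted the Lax--Milgram lemma, the inequalities of Caccioppoli and Poincar\'e, the basic theory of Sobolev spaces and their traces, Whitney's decomposition, and the maximal theorems of Hardy--Littlewood and Fefferman--Stein. The bounds for the individual layer potentials and the duality principles of \cite{AM} are bypassed and not reproved. We do not discuss the applications to Dirichlet problems and negative Sobolev spaces in \cite[Section 11]{AM}.

\section{Setting and energy solutions}\label{sec:general}

Let $n,m\ge1$. Points of $\ree$ are written $\bx=(t,x)$, and vectors of $(\C^m)^{1+n}$ are split as $X=(X_\no,X_\ta)$ with $X_\no\in\C^m$. Throughout, $A=A(x)$ is a bounded measurable complex matrix acting on $(\C^m)^{1+n}$, independent of $t$, such that for some $\lambda>0$,
\begin{equation}\label{eq:accr}
\re\int_{\R^n}AX\cdot\conj X\,dx\ge\lambda\int_{\R^n}|X|^2\,dx
\end{equation}
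for all $X\in L^2(\R^n)$ with $X_\ta$ curl free. The same then holds for $A^*$. Integration in $t$ gives G\aa rding's inequality for all functions with square integrable gradient, on $\ree$ and on $\reu$. Thus the Lax--Milgram lemma and Caccioppoli's inequality are available. Solutions are weak solutions in $W^{1,2}_{\rm loc}$, and
$$\nabla_Au=(\pd_{\nu_A}u,\nabla_xu),\qquad \pd_{\nu_A}u=(A\nabla u)_\no .$$

Let $\Delta(x,\rho)$ be the open ball in $\R^n$, and set
$$T(x,\rho)=(0,\rho)\times\Delta(x,\rho),\qquad T_\rho=T(0,\rho),\qquad W(t,x)=(t,2t)\times\Delta(x,t).$$
For a function $G$ on $\reu$ we use the maximal functions
\begin{gather*}
\tN G(x)=\sup_{t>0}t^{-\frac{1+n}2}\|G\|_{L^2(W(t,x))},\\
N_*G(x)=\sup_{|y-x|<t}|G(t,y)|,\qquad G^+(x)=\esssup_{t>0}|G(t,x)|.
\end{gather*}
By the usual change of aperture argument, other shapes of the Whitney box $W$ give equivalent quantities $\|\tN G\|_p$, $0<p\le\infty$. If $G,\pd_tG\in L^2(\reu)$, the fundamental theorem of calculus gives, for almost every $x$,
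\begin{equation}\label{eq:ftc}
G^+(x)^2\le\int_0^\infty\big(|G|^2+|\pd_tG|^2\big)(t,x)\,dt .
\end{equation}
We take $M$ to be the uncentred maximal operator on $\R^n$ and put $M_qh=(M(|h|^q))^{1/q}$. This operator is of weak type $(q,q)$ and is bounded on $L^p$ for $p>q$. Note that $N_*G$ is lower semicontinuous, so that $N_*G\le M_q(N_*G)$ everywhere.

A coefficient matrix on $\ree$ satisfies the \emph{De Giorgi condition with exponent} $\mu\in(0,1]$ if
$$
\int_{B(\bx,\rho)}|\nabla w|^2\lesssim(\rho/R)^{n-1+2\mu}\int_{B(\bx,R)}|\nabla w|^2,\qquad 0<\rho<R,
$$
whenever $w$ solves the associated system in a ball $B(\bx,2R)$. We only use the following consequence, obtained by the Cauchy--Schwarz inequality: if $w$ is a solution in $B=B((0,x),R)$, then
\begin{equation}\label{eq:DG}
\int_{T(x,\rho)}|\nabla w|\lesssim\rho^{n+\mu}R^{-\frac{n-1}2-\mu}\|\nabla w\|_{L^2(B)},\qquad 0<\rho\le R/4 .
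\end{equation}
From now on,
$$q=\frac n{n+\mu},\qquad \omega(\bx)=(1+|\bx|)^{n+2},\qquad\omega(x)=\omega(0,x).$$
The results of \cite{AM} are stated for $p>\frac n{n+\mu_{DG}}$, where $\mu_{DG}$ is the supremum of the admissible exponents. Every such $p$ exceeds $q$ for some admissible $\mu$, so it is enough to work with a fixed $\mu$. Unless stated otherwise, implicit constants depend only on $n$, $m$, $\lambda$, $\|A\|_\infty$, the De Giorgi constants and the exponents involved.

The energy space $\mE$ consists of the $v\in L^2_{\rm loc}(\reu;\C^m)$ with $\nabla v\in L^2(\reu)$. We recall some standard facts. The restrictions of $C_0^\infty(\ree)$ functions are dense in $\mE$, and $C_0^\infty(\reu)$ is dense in the subspace of functions with zero trace. If $v\in\mE$, then $\nabla_xv(t,\cdot)\to\nabla_xv|_{t=0}$ in $W^{-1,2}(\R^n)$ as $t\to0$, and this limit lies in $\dot H^{-1/2}$. If $X$ and $\divv X$ are in $L^2(\reu)$, then $X_\no(t,\cdot)$ has a limit in $W^{-1,2}(\R^n)$, characterized by
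\begin{equation}\label{eq:normal}
\int_{\reu}\big(X\cdot\conj{\nabla\phi}+\divv X\cdot\conj\phi\big)=-\langle X_\no|_{t=0},\phi|_{t=0}\rangle,\qquad\phi\in C_0^\infty(\ree).
\end{equation}
This limit lies in $\dot H^{-1/2}$ if $\divv X=0$. An \emph{energy solution} is a solution of $\divv A\nabla u=0$ that belongs to $\mE$. It is determined, up to a constant, by either $\nabla_xu|_{t=0}$ or $\pd_{\nu_A}u|_{t=0}$.

\section{Extensions of boundary data and Carleson measures}

Fix a real $\varphi\in C_0^\infty(\Delta(0,1))$ with integral $1$. Let $\psi(x)=x\varphi(x)$, and write $\varphi_t=t^{-n}\varphi(\cdot/t)$ and $\psi_t=t^{-n}\psi(\cdot/t)$. For $\C^m$-valued distributions $f,g$ on $\R^n$, define on $\reu$
$$Pf(t,\cdot)=\varphi_t*f,\qquad Vg(t,\cdot)=(\varphi_t*g,\psi_t*g).$$
Since $\pd_t\varphi_t=-\divv_x\psi_t$, we have
$$\divv Vg=0,\qquad \nabla Pf=\Big(-\sum_{j=1}^n\psi^j_t*\pd_jf,\ \varphi_t*\nabla f\Big).$$
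For any vector-valued tempered distribution $d$, set $d^*=N_*(Vd)$, with $V$ acting on each component. Then
\begin{equation}\label{eq:ext}
N_*(Vg)=g^*,\qquad N_*(\nabla Pf)\lesssim(\nabla f)^* .
\end{equation}
The only property of the real Hardy spaces that we need is the maximal inequality
\begin{equation}\label{eq:FS}
\|d^*\|_p\lesssim\|d\|_{H^p},\qquad 0<p\le\infty,
\end{equation}
see \cite{FS} or \cite[Chapter III, Theorem 1]{St2}. Also, by Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
\|Vg\|_{L^2(\reu)}\lesssim\|g\|_{\dot H^{-1/2}},\qquad\|\nabla Pf\|_{L^2(\reu)}\lesssim\|\nabla f\|_{\dot H^{-1/2}} .
\end{equation}

For an open set $\Omega\subset\R^n$ of finite measure, let
$$\sigma(x)=2\dist(x,\Omega^c),\qquad\widehat\Omega=\{(t,x):0<t<\sigma(x)\}.$$
The tent $\widehat\Omega$ has finite measure, because $\sigma$ is bounded. Every $(t,y)\in\reu\setminus\widehat\Omega$ satisfies $|y-x|<t$ for some $x\notin\Omega$. Hence, for any $G$,
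\begin{equation}\label{eq:offtent}
|G|\le\sup_{\Omega^c}N_*G\qquad\text{on }\reu\setminus\widehat\Omega .
\end{equation}
Partition $\Omega$ into Whitney cubes $Q_j$, with $\diam Q_j\le\dist(Q_j,\Omega^c)\le4\diam Q_j$ \cite[Chapter VI]{St1}. Let $x_j$ be the centre of $Q_j$, $\rho_j=10\diam Q_j$ and $\Delta_j=\Delta(x_j,\rho_j)$. Then
\begin{equation}\label{eq:whitney}
\widehat\Omega\cap(\R\times Q_j)\subset T(x_j,\rho_j),\qquad\Delta_j\cap\Omega^c\ne\emptyset,\qquad\sum_j\rho_j^n\lesssim|\Omega| .
\end{equation}

\begin{lem}\label{lem:carleson}
Let $\nu$ be a positive Borel measure on $\reu$ with $\nu(T(x,\rho))\le K\rho^{n+\mu}$ for all $x$ and $\rho$. Then $\int|G|\,d\nu\lesssim K\|N_*G\|_q$ for every Borel function $G$.
\end{lem}

\begin{proof}
Normalize $\|N_*G\|_q=1$ and let $\Omega_\beta=\{N_*G>\beta\}$, so that $|\Omega_\beta|\le\beta^{-q}$. By \eqref{eq:offtent} and \eqref{eq:whitney}, and since $n+\mu=n/q$ with $q<1$,
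$$\nu\{|G|>\beta\}\le K\sum_j\rho_j^{n/q}\lesssim K|\Omega_\beta|^{1/q}\le K\beta^{q-1}|\Omega_\beta| .$$
Integrate in $\beta$.
\end{proof}

\section{Decay estimates by vertical images}

The next lemma solves an inhomogeneous system on the upper half-space with no boundary condition, and with fast decay in exchange. It needs no De Giorgi condition, and it applies to $A^*$ as well.

\begin{lem}\label{lem:images}
Let $\Phi\in L^2(\ree;(\C^m)^{1+n})$ vanish outside $(-2,2)\times\Delta(0,2)$. There is $w\in W^{1,2}(\ree;\C^m)$ such that $\divv(A\nabla w-\Phi)=0$ in $\{t>-1\}$ and
\begin{equation}\label{eq:im1}
\|\omega w\|_{L^2(\ree)}+\|\omega\nabla w\|_{L^2(\ree)}\lesssim\|\Phi\|_2 .
\end{equation}
If also $\pd_t\Phi\in L^2$, then
\begin{equation}\label{eq:im2}
\|\omega\,w^+\|_{L^2(\R^n)}+\|\omega\,(\nabla w)^+\|_{L^2(\R^n)}\lesssim\|\Phi\|_2+\|\pd_t\Phi\|_2 .
\end{equation}
\end{lem}

\begin{proof}
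By the Lax--Milgram lemma, there is $z$, unique modulo constants, with $\divv(A\nabla z-\Phi)=0$ in $\ree$ and $\|\nabla z\|_2\lesssim\|\Phi\|_2$. Put
$$w=(I-\tau)^kz,\qquad\text{where}\quad\tau z(t,x)=z(t+3,x),\quad k=n+4 .$$
As $\tau$ commutes with $A$, we have $\divv A\nabla w=\divv(I-\tau)^k\Phi$. The images $\tau^j\Phi$, $j\ge1$, vanish for $t>-1$, so $w$ solves the required equation.

Since $\|(I-\tau)z\|_2\le3\|\pd_tz\|_2$, we have $\|w\|_{W^{1,2}}\lesssim\|\Phi\|_2$. For $|\bx|>3$, $z$ solves the homogeneous system. So do all the $\pd_t^jz$, by difference quotients and Caccioppoli's inequality. Each application of that inequality on balls of radius comparable to $R$ gains a factor $R^{-1}$, whence
$$\|\pd_t^kz\|_{W^{1,2}(\{|\bx|>R\})}\lesssim R^{1-k}\|\nabla z\|_2,\qquad R\ge6 .$$
For $|\bx|>6k$ we may write
$$w(t,x)=(-1)^k\int_{[0,3]^k}\pd_t^kz(t+s_1+\dots+s_k,x)\,ds .$$
Therefore $\|w\|_{W^{1,2}(\{|\bx|>2R\})}\lesssim R^{-n-3}\|\Phi\|_2$ for $R\ge3k$. Summation over dyadic $R$ gives \eqref{eq:im1}.

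If $\pd_t\Phi\in L^2$, difference quotients show that $\pd_tz$ is the Lax--Milgram solution for $\pd_t\Phi$. Thus \eqref{eq:im1} also holds for the pair $\pd_tw$, $\pd_t\Phi$, and \eqref{eq:im2} follows from \eqref{eq:ftc}.
\end{proof}

\section{Pointwise non-tangential maximal estimates}

\begin{thm}\label{thm:main}
Assume that $A^*$ satisfies the De Giorgi condition with exponent $\mu$. Let $u$ be a solution of $\divv A\nabla u=0$ in $\reu$ such that
\begin{enumerate}
\item[(a)] for each $\eps>0$, $\|\nabla u\|_{L^2((\eps,R)\times\R^n)}=O(R)$ as $R\to\infty$;
\item[(b)] $\nabla_Au(t,\cdot)$ has a limit $F_0$ in $W^{-1,2}(\R^n)$ as $t\to0$.
\end{enumerate}
Then $\tN(\nabla u)\lesssim M_q(F_0^*)$ everywhere on $\R^n$. Consequently, \eqref{eq:apriori} holds for $\frac n{n+\mu}<p\le\infty$.
\end{thm}

Conditions (a) and (b) are qualitative, and they hold for all the solutions considered in \cite{AM}. These belong to one of the classes $\mE_s$, $-1\le s\le0$, defined by $\|\tN(\nabla u)\|_2<\infty$ if $s=0$ and by $\int_{\reu}t^{-2s-1}|\nabla u|^2<\infty$ if $s<0$. For such a solution, $\nabla_Au|_{t=0}$ denotes the limit of $\nabla_Au(t,\cdot)$ in $\dot H^s$.

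\begin{cor}[{\cite[Theorem 9.1]{AM}}]\label{cor:main}
Assume that $A^*$ satisfies the De Giorgi condition with exponent $\mu$. Then \eqref{eq:apriori} holds for $\frac n{n+\mu}<p\le2$ and every solution in any of the classes $\mE_s$, $-1\le s\le0$.
\end{cor}

\begin{proof}
Condition (a) is clear if $s<0$. If $s=0$, it follows from $\int_t^{2t}\|\nabla u\|_2^2\lesssim t\|\tN(\nabla u)\|_2^2$, a consequence of Fubini's theorem. Condition (b) holds because $\dot H^s$ embeds into $W^{-1,2}$.
\end{proof}

\begin{rem}
For $s>-1$, (b) is elementary. Indeed, the equation gives $\|\pd_t\nabla_Au(t,\cdot)\|_{W^{-1,2}}\lesssim\|\nabla u(t,\cdot)\|_2$, which is integrable near $0$. For $s=-1$, the existence of the trace is a theorem \cite{AA,AMcM}. It is what gives a meaning to the right hand side of \eqref{eq:apriori} in that class, and we use no estimate attached to it.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
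The last assertion follows from the pointwise one, the maximal theorem and \eqref{eq:FS}. The tangential part of $F_0$ is curl free, so we can write $F_0=(g,\nabla f)$. Set
$$Z=u-Pf,\qquad Y=A\nabla u-Vg,\qquad G=Vg-A\nabla Pf .$$
Then $\divv Y=0$, $A\nabla Z=Y+G$, and $N_*G\lesssim F_0^*$ by \eqref{eq:ext}.

By translation and dilation, it suffices to bound $\|\nabla u\|_{L^2(W(1,0))}$ by a multiple of $M_q(F_0^*)(0)$, which we may assume finite. On $W(1,0)$ we have $|\nabla Pf|\lesssim F_0^*(0)\le M_q(F_0^*)(0)$. So we must show that
\begin{equation}\label{eq:goal}
\Big|\int_{\reu}\nabla Z\cdot\conj\Phi\Big|\lesssim M_q(F_0^*)(0)
\end{equation}
for $\Phi\in C_0^\infty(W(1,0))$ with $\|\Phi\|_2=1$. Let $w$ be given by Lemma \ref{lem:images} for $A^*$ and $\Phi$. Then \eqref{eq:goal} is the combination of the estimate
\begin{equation}\label{eq:step1}
\int_{\reu}|G||\nabla w|\lesssim M_q(F_0^*)(0)
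\end{equation}
with the Green's formula
\begin{equation}\label{eq:green}
\int_{\reu}\nabla Z\cdot\conj\Phi=\int_{\reu}G\cdot\conj{\nabla w}.
\end{equation}

We first prove \eqref{eq:step1}. The measure $d\nu=\omega|\nabla w|\,d\bx$ satisfies $\nu(T(x,\rho))\lesssim\rho^{n+\mu}$. For $\rho\le1/4$, this follows from \eqref{eq:DG} with $R=1$ and \eqref{eq:im1}, because $\divv A^*\nabla w=0$ for $|t|<1$ and $\omega$ is comparable to a constant on each unit ball. For $\rho>1/4$, the Cauchy--Schwarz inequality and \eqref{eq:im1} give $\nu(T(x,\rho))\lesssim\rho^{(n+1)/2}\lesssim\rho^{n+\mu}$. Next, $\omega(x)\lesssim\omega(t,y)$ if $|y-x|<t$. Hence Lemma \ref{lem:carleson} yields
$$\int_{\reu}|G||\nabla w|\lesssim\|N_*(\omega^{-1}G)\|_q\lesssim\|\omega^{-1}F_0^*\|_q\lesssim M_q(F_0^*)(0),$$
where the last step uses $(n+2)q>n$.

We turn to \eqref{eq:green}. The field $J=A^*\nabla w-\Phi$ is divergence free in $\reu$, and
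\begin{equation}\label{eq:algebra}
\nabla Z\cdot\conj\Phi-G\cdot\conj{\nabla w}=Y\cdot\conj{\nabla w}-\nabla Z\cdot\conj J .
\end{equation}
Each term on the right pairs a gradient with a divergence free field, and one of the two has vanishing boundary data. Indeed, by (b),
$$\eta(\eps):=\|(Y_\no,\nabla_xZ)(\eps,\cdot)\|_{W^{-1,2}}=\|\nabla_Au(\eps,\cdot)-\varphi_\eps*F_0\|_{W^{-1,2}}\to0\quad\text{as }\eps\to0.$$
It remains to justify the integrations by parts. For a function $h$ on $\R^n$, the Fourier transform shows that $\|h-\varphi*h\|_2+\|\nabla(\varphi*h)\|_\infty\lesssim\|\nabla h\|_{W^{-1,2}}$. Applied to $h=Z(\eps,\cdot)$, with $c_\eps=(\varphi*h)(0)$, this gives
\begin{equation}\label{eq:Zslice}
\|\omega^{-1}(Z(\eps,\cdot)-c_\eps)\|_{L^2(\R^n)}\lesssim\eta(\eps).
\end{equation}
As $F_0\in W^{-1,2}$, the fields $Vg$ and $\nabla Pf$ are bounded in $L^2(\R^n)$ uniformly for $t\ge\eps$. So $Y$ and $\nabla Z$ obey the growth bound in (a). Integrating $\pd_tZ$ upwards from $t=\eps$ and using \eqref{eq:Zslice}, we also get $\|Z-c_\eps\|_{L^2(T_R\cap\{t>\eps\})}=O(R^{n+5/2})$ for fixed $\eps$. Now integrate by parts on $\{t>\eps\}$ with a cutoff function at scale $R$. By \eqref{eq:im1}, the terms containing the gradient of the cutoff are $O(R^{-1}R^{n+5/2}R^{-n-2})$, which tends to $0$. We obtain, for almost every $\eps\in(0,1)$,
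$$
\int_{t>\eps}\big(Y\cdot\conj{\nabla w}-\nabla Z\cdot\conj J\big)=\int_{\R^n}\big((Z-c_\eps)\cdot\conj{J_\no}-Y_\no\cdot\conj w\big)(\eps,x)\,dx .
$$
By \eqref{eq:im2}, $\|\omega J_\no(\eps,\cdot)\|_2$ and $\|w(\eps,\cdot)\|_{W^{1,2}}$ are bounded independently of $\eps$, by a constant that may depend on $\Phi$. The right hand side is therefore $O(\eta(\eps))$. The left hand side of \eqref{eq:algebra} is integrable on $\reu$ by \eqref{eq:step1}, so \eqref{eq:green} follows as $\eps\to0$.
\end{proof}

\section{Extrapolation for the Regularity and Neumann problems}

We treat the two problems together. The \emph{datum} of an energy solution $u$ is $d=\nabla_xu|_{t=0}$ for the Regularity problem (R), and $d=\pd_{\nu_A}u|_{t=0}$ for the Neumann problem (N). As in \cite{AM}, the problem is \emph{solvable with exponent} $p$ if there is $C_p<\infty$ such that
$$\|\tN(\nabla u)\|_p\le C_p\|d\|_{H^p}$$
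for every energy solution whose datum belongs to $H^p$.

Let $A^\sharp$ be the matrix on $\ree$ equal to $A$ for $t>0$ and to $NAN$ for $t<0$, where $N(X_\no,X_\ta)=(-X_\no,X_\ta)$.

\begin{thm}\label{thm:extra}
Assume that $(A^\sharp)^*$ satisfies the De Giorgi condition with exponent $\mu$, and let $1<r\le2$. If one of the problems {\rm(R)} and {\rm(N)} is solvable with exponent $r$, then it is solvable with every exponent $p$ such that $\frac n{n+\mu}<p<r$.
\end{thm}

This contains \cite[Theorems 10.1 and 10.6]{AM}, where the De Giorgi condition is imposed on $A$, $A^*$ and $A^\sharp$ as well. For the rest of the section we fix one of the two problems and assume the hypotheses of the theorem. Implicit constants may now depend on $C_r$.

Let $\mV=\{v\in\mE:v|_{t=0}=0\}$ in case (R), and $\mV=\mE$ in case (N). For $G\in L^2(\reu)$, the Lax--Milgram lemma gives $v\in\mV$ with
\begin{equation}\label{eq:S}
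\int_{\reu}A\nabla v\cdot\conj{\nabla\phi}=\int_{\reu}G\cdot\conj{\nabla\phi},\qquad\phi\in\mV .
\end{equation}
Setting $SG=\nabla v$ defines a bounded linear operator on $L^2(\reu)$.

\subsection{Estimates away from the source}

\begin{lem}\label{lem:local}
If $G\in L^2(\reu)$ vanishes on $T(x_0,2\rho)$, then
$$\int_{\Delta(x_0,\rho)}\tN(1_{T(x_0,\rho)}SG)\lesssim\rho^{\frac{n-1}2}\|SG\|_{L^2(T(x_0,2\rho))}.$$
\end{lem}

\begin{proof}
Let $v$ be as in \eqref{eq:S}. We may assume that $x_0=0$, $\rho=1$ and $\|\nabla v\|_{L^2(T_2)}=1$. In case (N), normalize $v$ to have mean zero on $T_2$. In both cases $\|v\|_{L^2(T_2)}\lesssim1$ by Poincar\'e's inequality. Take a real $\chi\in C_0^\infty((-2,2)\times\Delta(0,2))$ with $\chi=1$ on $T_1$, and define on $\reu$
$$\Theta=\nabla(\chi v)-\chi\nabla v,\qquad h=\nabla\chi\cdot A\nabla v,\qquad K(t,x)=\Big(-\int_t^\infty h(s,x)\,ds,\ 0\Big).$$
Then $\divv K=h=\divv(\chi A\nabla v)$. The fields $\Theta=v\nabla\chi$ and $K$ vanish outside $T_2$, and they and their $t$-derivatives have $L^2$ norms $\lesssim1$. As $A$ does not depend on $t$, the field $\Phi(t,x)=(A\Theta+K)(|t|,x)$ satisfies $\|\Phi\|_2+\|\pd_t\Phi\|_2\lesssim1$.

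Let $w$ be given by Lemma \ref{lem:images} for $A$ and $\Phi$, and put $U=\chi v-w\in\mE$. On $\reu$,
$$\nabla U=\chi\nabla v+(\Theta-\nabla w),\qquad A\nabla U=(\chi A\nabla v-K)-(A\nabla w-\Phi).$$
The second formula shows that $U$ is an energy solution. Let $e=\Theta^++(\nabla w)^+$. By \eqref{eq:ftc} and \eqref{eq:im2}, $\|\omega e\|_2\lesssim1$. Hence $\|e\|_2+\|e\|_r\lesssim1$, by H\"older's inequality.

The datum of $U$ is bounded pointwise by a multiple of $e$. In case (R), $\chi v$ has zero trace, so the datum is the limit of $-\nabla_xw(t,\cdot)$. In case (N), testing \eqref{eq:S} with $\chi\phi$ and comparing with \eqref{eq:normal} shows that $(\chi A\nabla v)_\no|_{t=0}=0$, so the datum is the limit of $(A(\Theta-\nabla w))_\no(t,\cdot)$. In both cases, the bound by a multiple of $e$ passes to the limit in the sense of distributions.

Solvability now gives $\|\tN(\nabla U)\|_r\lesssim1$. Finally, $|\chi\nabla v|(t,x)\le|\nabla U(t,x)|+e(x)$, so that
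$$\tN(1_{T_1}\nabla v)\lesssim\tN(\nabla U)+M_2e .$$
The first term is bounded in $L^r$ and the second in weak $L^2$. Both are therefore bounded in $L^1(\Delta(0,1))$.
\end{proof}

\begin{lem}\label{lem:tail}
If $G\in L^2(\reu)$ is a Borel function that vanishes outside $T(x_0,\rho)$, then
$$\int_{|x-x_0|\ge40\rho}\tN(SG)\,dx\lesssim\rho^{-\mu}\|N_*G\|_q .$$
\end{lem}

\begin{proof}
We may assume that $x_0=0$, $\rho=1$ and $\|N_*G\|_q=1$. We claim that
\begin{equation}\label{eq:decay}
\|SG\|_{L^2(\reu\setminus T_R)}\lesssim R^{-\frac{n-1}2-\mu},\qquad R\ge8 .
\end{equation}
Let $\Phi\in L^2(\reu)$ have norm $1$ and vanish on $T_R$. Let $w\in\mV$ solve \eqref{eq:S} with $A^*,\Phi$ in place of $A,G$. Then $\|\nabla w\|_2\lesssim1$ and
$$\int_{\reu}SG\cdot\conj\Phi=\int_{\reu}A\,SG\cdot\conj{\nabla w}=\int_{T_1}G\cdot\conj{\nabla w}.$$
Extend $w$ to $\ree$ as an odd function of $t$ in case (R), and as an even one in case (N). Testing with $\phi(t,x)-\phi(-t,x)$, respectively $\phi(t,x)+\phi(-t,x)$, shows that $\divv(A^\sharp)^*\nabla w=0$ in $B(0,R)$. Consequently, $d\nu=1_{T_1}|\nabla w|\,d\bx$ satisfies
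$$\nu(T(y,\ell))\lesssim R^{-\frac{n-1}2-\mu}\,\ell^{\,n+\mu}\qquad\text{for all }y\in\R^n,\ \ell>0 .$$
Indeed, if $\ell\le1$ we may assume $|y|<2$ and apply \eqref{eq:DG} in $B((0,y),R/2)$. If $\ell>1$, we use the bound just obtained for $\nu(T_1)$. Lemma \ref{lem:carleson} now gives \eqref{eq:decay}.

Let $R\ge8$, $|y|\ge5R$ and $x\in\Delta(y,R)$. If $t\le R$, then $W(t,x)\subset T(y,2R)$. If $t>R$, then $W(t,x)$ is disjoint from $T_t$, and we can use \eqref{eq:decay} with $t$ in place of $R$. Thus
$$\tN(SG)(x)\lesssim\tN(1_{T(y,2R)}SG)(x)+R^{-n-\mu}.$$
Since $T(y,4R)$ is disjoint from $T_R$, Lemma \ref{lem:local} and \eqref{eq:decay} give $\int_{\Delta(y,R)}\tN(SG)\lesssim R^{-\mu}$. A bounded number of such balls covers $\{5R\le|x|\le10R\}$. We conclude by summing over $R=2^j$, $j\ge3$.
\end{proof}

\subsection{The distribution inequality}

Call a field $X\in L^2(\reu)$ \emph{admissible} if it is a gradient in case (R), and if it is divergence free in case (N). Its datum is $X_\ta|_{t=0}$ in case (R), and $X_\no|_{t=0}$ in case (N). By \eqref{eq:S} and \eqref{eq:normal}, the energy solution $u$ with the same datum as $X$ is given by
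\begin{equation}\label{eq:sol}
\nabla u=X-S(AX)\quad\text{in case (R)},\qquad\nabla u=SX\quad\text{in case (N)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
Let $q<p<r$ and let $u$ be an energy solution with datum $d\in H^p$. Put $b=M_q(d^*)$, so that $\|b\|_p\lesssim\|d\|_{H^p}$ by \eqref{eq:FS}. It suffices to prove that for all $\beta>0$,
\begin{equation}\label{eq:distribution}
|\{\tN(\nabla u)>\beta\}|\lesssim\beta^{-r}\int_{\R^n}\min(b,\beta)^r\,dx .
\end{equation}
Indeed, multiplying by $\beta^{p-1}$ and integrating gives $\|\tN(\nabla u)\|_p\lesssim\|b\|_p$, since $p<r$.

Let $X=\nabla Pf$ with $f=u|_{t=0}$ in case (R), and $X=Vd$ in case (N). By \eqref{eq:plancherel}, $X$ is admissible. Its datum is $d$, so \eqref{eq:sol} holds, and $N_*X\lesssim d^*\le b$. The set $\Omega=\{b>\beta\}$ is open, and its measure is at most the right hand side of \eqref{eq:distribution}, which is finite. Let $\sigma$, $\widehat\Omega$, $Q_j$, $\Delta_j$ be associated with $\Omega$ as in \eqref{eq:whitney}. By \eqref{eq:offtent},
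\begin{equation}\label{eq:Xbound}
|X(t,x)|\lesssim\min(b(x),\beta)\qquad\text{on }\reu\setminus\widehat\Omega .
\end{equation}

We modify $X$ inside the tent. Let $X^\beta=X$ outside $\widehat\Omega$, and for $0<t<\sigma(x)$ let
$$
X^\beta(t,x)=\begin{cases}
\big(0,\ (X_\ta+X_\no\nabla\sigma)(\sigma(x),x)\big)&\text{in case (R)},\\[2pt]
\big((X_\no-\nabla\sigma\cdot X_\ta)(\sigma(x),x),\ 0\big)&\text{in case (N)},
\end{cases}
$$
with $\nabla\sigma=0$ where $\sigma$ is not differentiable. Since $|\nabla\sigma|\le2$, the field $X^\beta$ satisfies \eqref{eq:Xbound} on all of $\reu$. It belongs to $L^2$ because $\widehat\Omega$ has finite measure. Moreover, it is admissible. In case (R), it is the gradient of the locally Lipschitz function $Pf(\max(t,\sigma(x)),x)$. In case (N), for $\phi\in C_0^\infty(\reu)$, the divergence theorem above the graph of $\sigma$ and integration in $t$ below it give
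$$-\int_{t>\sigma(x)}X\cdot\conj{\nabla\phi}=\int_\Omega\big((X_\no-\nabla\sigma\cdot X_\ta)\cdot\conj\phi\,\big)(\sigma(x),x)\,dx=\int_{\widehat\Omega}X^\beta\cdot\conj{\nabla\phi},$$
so that $\divv X^\beta=0$. The datum of $X^\beta$ inherits the bound \eqref{eq:Xbound}. By solvability, the energy solution $u^\beta$ with this datum satisfies
\begin{equation}\label{eq:good}
\|\tN(\nabla u^\beta)\|_r^r\lesssim\int_{\R^n}\min(b,\beta)^r\,dx .
\end{equation}

It remains to estimate $u-u^\beta$. Let $G=-A(X-X^\beta)$ in case (R), and $G=X-X^\beta$ in case (N). By \eqref{eq:sol}, $\nabla u-\nabla u^\beta=SG$ outside $\widehat\Omega$. Write $G=\sum_jG_j$, where $G_j(t,x)=1_{Q_j}(x)G(t,x)$; the sum converges in $L^2$. By \eqref{eq:whitney}, $G_j$ vanishes outside $T(x_j,\rho_j)$, and so $N_*G_j\lesssim(d^*+\beta)1_{2\Delta_j}$. Since $\Delta_j$ contains a point where $M_q(d^*)\le\beta$, we get $\|N_*G_j\|_q\lesssim\beta\rho_j^{n+\mu}$.

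Let $\Omega^*=\bigcup_j40\Delta_j$, so that $|\Omega^*|\lesssim|\Omega|$. For $x\notin\Omega^*$, no Whitney box $W(t,x)$ meets $\widehat\Omega$. Hence, by Lemma \ref{lem:tail},
\begin{equation}\label{eq:bad}
\int_{\R^n\setminus\Omega^*}\tN(\nabla u-\nabla u^\beta)\le\sum_j\int_{\R^n\setminus40\Delta_j}\tN(SG_j)\lesssim\beta\sum_j\rho_j^n\lesssim\beta|\Omega| .
\end{equation}
Chebyshev's inequality applied to \eqref{eq:good} and \eqref{eq:bad} gives
$$|\{\tN(\nabla u)>\beta\}|\lesssim|\Omega^*|+|\Omega|+\beta^{-r}\int_{\R^n}\min(b,\beta)^r\,dx,$$
and \eqref{eq:distribution} follows.
\end{proof}

\end{document}
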